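\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\operatorname{red}}

\title{A short proof that Dirac hypergraphs have\\ tight Hamilton cycles with high discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gishboliner, Glock and Sgueglia proved that, for $k\ge3$ and $r\ge2$, every $r$-edge-coloured $n$-vertex $k$-uniform hypergraph with minimum $(k-1)$-degree at least $(1/2+\eps)n$ has a tight Hamilton cycle in which some colour appears $n/r+\Omega(n)$ times. We give a short proof of this theorem. It uses two standard facts about uncoloured hypergraphs, and otherwise only greedy choices and a telescoping sum. The main step shows that if no bounded rerouting of paths changes their number of red edges, then a red/blue colouring is a sum of vertex weights, and is therefore monochromatic outside a single vertex.
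\end{abstract}

\section{Introduction}

Discrepancy theory measures how much imbalance survives in the fairest possible colouring of a set system. For families of subgraphs of an edge-coloured graph, its study goes back to~\cite{ES,EFLS}. A more recent line of work asks which minimum degree forces a spanning subgraph with \emph{high discrepancy}, meaning that some colour exceeds its fair share by $\Omega(n)$ edges. For Hamilton cycles in $r$-edge-coloured $n$-vertex graphs the answer is $(\frac{r+1}{2r}+o(1))n$, which is well above Dirac's bound~\cite{BCJP,FHLT,GKM}.

Hypergraphs behave differently. Let $G$ be a $k$-uniform hypergraph (a \emph{$k$-graph}) on $n$ vertices, and let $\delta(G)$ be the least number of edges containing a set of $k-1$ vertices. A \emph{tight Hamilton cycle} is a cyclic ordering of $V(G)$ in which any $k$ consecutive vertices form an edge. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} showed that $\delta(G)\ge(1/2+\eps)n$ forces such a cycle when $n$ is large, and the constant $1/2$ cannot be lowered~\cite{KK}. Gishboliner, Glock and Sgueglia found that for $k\ge3$ the same condition already forces high discrepancy.

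\begin{theorem}[\cite{GGS}]\label{thm:main}
Given integers $k\ge3$, $r\ge2$ and $\eps>0$, there are $\mu>0$ and $n_0$ with the following property. If $G$ is an $r$-edge-coloured $k$-graph on $n\ge n_0$ vertices with $\delta(G)\ge(1/2+\eps)n$, then some tight Hamilton cycle of $G$ has at least $(1+\mu)\frac nr$ edges of one colour.
\end{theorem}

The proof in~\cite{GGS} first finds suitably coloured grids, using a cleaning procedure, a Tur\'an-type theorem and random sampling. The grids are used to bias a perfect fractional matching. This drives a random walk, whose paths are packed by the nibble method and completed by absorption. Sun~\cite{Sun} recently gave a second proof, within a general theorem on Hamilton $\ell$-cycles. For tight cycles it takes the grid lemma of~\cite{GGS} as an input, converts grids into path gadgets by sampling and blow-ups, and uses a separate covering argument when one colour is sparse.

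The purpose of this paper is to give a much shorter proof of Theorem~\ref{thm:main}. It needs no grids, blow-ups, fractional matchings or nibble, and makes no random choices. We only quote that, in an uncoloured $k$-graph satisfying the degree condition, any two disjoint $(k-1)$-tuples are joined by a short tight path and also by a spanning one. Some input of this kind is to be expected, since Theorem~\ref{thm:main} contains the theorem of~\cite{RRS}.

Several of our ideas have appeared before. Collecting many disjoint gadgets that change the colour count is the standard strategy in this area; see~\cite{BTZ,GGS,HLM} for hypergraphs. We use the \emph{switchers} of Behague, Clemen, Hyde and Morrison~\cite{BCHM}. They showed, for $3$-graphs of large vertex degree, that in the absence of switchers the colouring is approximately described by vertex weights. The closest result to our key lemma is~\cite[Lemma~3.4]{Sun}, which reaches the same conclusion for cycles whose consecutive edges share $k/2$ vertices. Its last step is the same as ours, and a similar two-vertex exchange appears in~\cite{BTZ}. Our contribution is the way the weights are obtained for tight paths. We read them off the absorbers of~\cite{RRS}, and determine the colour of \emph{every} edge by going once around that edge.

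\bigskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim} contains the quoted results and the definition of a switcher. We prove the key lemma in Section~\ref{sec:key} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:remarks} records some by-products.

\bigskip
\noindent\textbf{Notation.}
A \emph{neighbour} of a $(k-1)$-set $S$ is a vertex $v$ such that $S\cup\{v\}$ is an edge. We write $G-X$ for the $k$-graph induced on $V(G)\setminus X$. Tuples consist of distinct vertices, and are treated as sets when convenient.

A \emph{path} of \emph{order} $\ell\ge k-1$ is a sequence $v_1\dots v_\ell$ of distinct vertices in which any $k$ consecutive vertices form an edge; these are the edges of the path. It goes \emph{from} $(v_1,\dots,v_{k-1})$ \emph{to} $(v_{\ell-k+2},\dots,v_\ell)$. Two paths have the \emph{same ends} if they go from the same tuple and to the same tuple. Juxtaposition denotes concatenation of sequences.

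In a red/blue colouring, $\red(F)$ is the number of red edges of $F$. In particular $\red(e)\in\{0,1\}$ for a single edge $e$. Constants in a hierarchy are chosen from right to left, and $a\ll b$ means that $a$ is positive and sufficiently small in terms of $b$.

\section{Proof overview}\label{sec:overview}

Call one colour red and all the others blue. A switcher consists of two ways of covering the same vertices by disjoint paths with the same ends, using different numbers of red edges. Linearly many small disjoint switchers can be placed on one Hamilton cycle. Flipping all of them changes the number of red edges by $\Omega(n)$, so one of the two cycles has high discrepancy. Hence, after deleting few vertices, we may assume that there is no small switcher.

Now insert a vertex $v$ into the middle of a short path. The change $\phi(v)$ in the number of red edges cannot depend on the path, since otherwise moving $v$ from one path to another would give a switcher. For a similar reason, the quantity $\red(P)-\sum_{v\in V(P)}\phi(v)$ depends only on the ends of a short path $P$. Moving the last $k-1$ vertices of $P$ once around an edge $e$ then gives
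\[
k\cdot\red(e)=\sum_{v\in e}\phi(v).
\]
The left-hand side takes only two values, and for $k\ge3$ this forces $\phi$ to be constant outside one vertex. So all remaining edges are red or all are blue, and then \emph{every} tight Hamilton cycle has high discrepancy.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dirac hypergraphs}

We call an $n$-vertex $k$-graph $G$ \emph{$\eps$-Dirac} if $\delta(G)\ge(1/2+\eps)n$. The following is immediate.

\begin{fact}\label{fact:dirac}
In an $\eps$-Dirac $k$-graph $G$ on $n$ vertices, any two $(k-1)$-sets have at least $2\eps n$ common neighbours. If $|X|\le\eps n/2$, then $G-X$ is $(\eps/2)$-Dirac.
\end{fact}

We quote two results. The first is the Connecting Lemma of R\"odl, Ruci\'nski and Szemer\'edi. The second is their theorem with prescribed ends, which Glock, Gould, Joos, K\"uhn and Osthus deduced from the results of~\cite{RRS} by a short argument.

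\begin{lemma}[{\cite[Lemma~2.4]{RRS}}]\label{lem:connect}
Let $k\ge3$ and $1/n\ll1/L\ll\eps,1/k$. If $S,T$ are disjoint $(k-1)$-tuples in an $\eps$-Dirac $k$-graph on $n$ vertices, then there is a path from $S$ to $T$ of order at most $L$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~3.7]{GGJKO}}]\label{lem:hampath}
Let $k\ge3$ and $1/n\ll\eps,1/k$. If $S,T$ are disjoint $(k-1)$-tuples in an $\eps$-Dirac $k$-graph on $n$ vertices, then there is a path from $S$ to $T$ of order $n$.
\end{lemma}

\subsection{Switchers}

A \emph{linear forest} is a non-empty collection of vertex-disjoint paths, each of order at least $2k-2$. Linear forests $F=\{P_1,\dots,P_m\}$ and $F'=\{P'_1,\dots,P'_m\}$ are \emph{equivalent} if $V(F)=V(F')$ and, for each $i$, the paths $P_i$ and $P_i'$ have the same ends. In a red/blue coloured $k$-graph, such a pair $(F,F')$ is a \emph{switcher} if $\red(F)>\red(F')$. Its \emph{order} is $|V(F)|$.

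\begin{lemma}\label{lem:complete}
Let $k\ge3$ and $1/n\ll\gamma\ll\eps,1/k$. Let $G$ be a red/blue coloured $\eps$-Dirac $k$-graph on $n$ vertices, and let $(F,F')$ be a switcher of order at most $\gamma n$. Then $G$ has tight Hamilton cycles $C,C'$ with $\red(C)-\red(C')=\red(F)-\red(F')$.
\end{lemma}

\begin{proof}
Let $L$ be given by Lemma~\ref{lem:connect} for $\eps/2$; we may assume that $(L+1)\gamma\le\eps/2$. Write $F=\{P_1,\dots,P_m\}$, where $P_i$ goes from $S_i$ to $T_i$, and put $S_{m+1}:=S_1$. For $i=1,\dots,m$ in turn, choose a path $Q_i$ from $T_i$ to $S_{i+1}$ in $G-X_i$, where
\[
X_i:=\big(V(F)\cup V(Q_1)\cup\dots\cup V(Q_{i-1})\big)\setminus(T_i\cup S_{i+1}).
\]
For $i<m$ we use Lemma~\ref{lem:connect}, so that $Q_i$ has order at most $L$. For $i=m$ we use Lemma~\ref{lem:hampath}, so that $Q_m$ spans $G-X_m$. The lemmas apply by Fact~\ref{fact:dirac}, because $|X_i|\le\gamma n+mL\le\eps n/2$.

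Gluing $P_1,Q_1,\dots,P_m,Q_m$ along their ends gives a tight Hamilton cycle $C$, each of whose edges belongs to exactly one of these paths. As $F'$ is equivalent to $F$, the same paths $Q_i$ also complete $F'$ to a tight Hamilton cycle $C'$. Their edges cancel in $\red(C)-\red(C')$.
\end{proof}

\section{Key lemma}\label{sec:key}

\begin{lemma}[Key lemma]\label{lem:key}
Let $k\ge3$ and $1/n\ll1/K\ll\eps,1/k$. Let $G$ be a red/blue coloured $\eps$-Dirac $k$-graph on $n$ vertices with no switcher of order at most $K$. Then $G-z$ is monochromatic for some vertex $z$.
\end{lemma}

\begin{proof}
Let $L$ be given by Lemma~\ref{lem:connect} for $\eps/2$; we may assume that $K\ge4k(L+1)$. The hypothesis says that
\begin{equation}\label{eq:equal}
\red(F)=\red(F')\quad\text{for all equivalent linear forests $F,F'$ on at most $K$ vertices.}
\end{equation}

An \emph{absorber} for a vertex $v$ is a path $AB$, where $A$ and $B$ are $(k-1)$-tuples, such that $AvB$ is also a path. Its \emph{gain} is $\red(AvB)-\red(AB)$. Every $v$ has an absorber avoiding any given set of at most $K$ vertices. Indeed, first choose $A$ so that $A\cup\{v\}$ is an edge. Then extend the two paths $A$ and $Av$ simultaneously $k-1$ times, each time by a new common neighbour of their final $(k-1)$-tuples. By Fact~\ref{fact:dirac}, every choice can be made outside the given set.

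\begin{claim}\label{cl:gain}
All absorbers for $v$ have the same gain.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:gain}]
If $AB$ and $A'B'$ are disjoint absorbers for $v$, then $\{AvB,\,A'B'\}$ and $\{AB,\,A'vB'\}$ are equivalent, so the two gains agree by~\eqref{eq:equal}. If two absorbers intersect, compare each with a third that is disjoint from both.
\end{proof}

Denote this common gain by $\phi(v)$. For a vertex set $X$ and a path $P$, put
\[
\phi(X):=\sum_{v\in X}\phi(v)\qquad\text{and}\qquad w(P):=\red(P)-\phi(V(P)).
\]

\begin{claim}\label{cl:ends}
If $P$ and $P'$ have the same ends and have orders between $2k-2$ and $L+1$, then $w(P)=w(P')$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:ends}]
Let $U:=V(P)\setminus V(P')$ and $U':=V(P')\setminus V(P)$. Choose absorbers for the vertices of $U\cup U'$, one for each, disjoint from one another and from $V(P)\cup V(P')$. Let $F$ consist of $P$ and all these absorbers, with each vertex of $U'$ inserted into its absorber. Let $F'$ consist of $P'$ and all these absorbers, with each vertex of $U$ inserted into its absorber. Then $F$ and $F'$ are equivalent, and they have at most $(2L+2)(2k-1)\le K$ vertices. By~\eqref{eq:equal},
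\[
\red(P)+\phi(U')=\red(P')+\phi(U).
\]
The claim follows, as $\phi(U)-\phi(U')=\phi(V(P))-\phi(V(P'))$.
\end{proof}

\begin{claim}\label{cl:edge}
Every edge $e$ satisfies $k\cdot\red(e)=\phi(e)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:edge}]
Write $e=\{v_1,\dots,v_k\}$, with all indices taken modulo $k$, and fix a $(k-1)$-tuple $R$ disjoint from $e$. For each $i$, Lemma~\ref{lem:connect} gives a path $P_i$ in $G-v_i$ of order at most $L$ from $R$ to $(v_{i+1},\dots,v_{i+k-1})$. These paths may intersect one another arbitrarily. Appending $v_i$ to $P_i$ adds the single edge $e$, and gives a path from $R$ to $(v_{i+2},\dots,v_{i+k})$. Thus $P_iv_i$ has the same ends as $P_{i+1}$, and Claim~\ref{cl:ends} gives
\[
w(P_{i+1})=w(P_iv_i)=w(P_i)+\red(e)-\phi(v_i).
\]
Summing over $i=1,\dots,k$, we obtain $0=k\cdot\red(e)-\phi(e)$.
\end{proof}

To finish, let $X$ and $Y$ be vertex sets of the same size $j\in\{1,2\}$. As $k\ge3$, we can enlarge both to $(k-1)$-sets by adding the same $k-1-j$ new vertices, and then add a common neighbour. This gives a set $Z$, disjoint from $X\cup Y$, such that $X\cup Z$ and $Y\cup Z$ are edges. By Claim~\ref{cl:edge},
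\[
\phi(X)-\phi(Y)\in\{-k,0,k\}.
\]
The case $j=1$ shows that $\phi$ is constant or takes exactly two values, which differ by $k$. The case $j=2$ shows that two such values cannot both be taken twice. So $\phi$ is constant outside some vertex $z$, and $G-z$ is monochromatic by Claim~\ref{cl:edge}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1/n\ll\mu\ll\gamma,1/K\ll\eps,1/k,1/r$, and suppose that every tight Hamilton cycle of $G$ has fewer than $(1+\mu)n/r$ edges of each colour. Call the first colour red and all the others blue. Then every tight Hamilton cycle $C$ satisfies
\begin{equation}\label{eq:window}
\big(1-(r-1)\mu\big)\frac nr<\red(C)<(1+\mu)\frac nr.
\end{equation}
This confines $\red(C)$ to an open interval of length $\mu n$.

Take a maximal collection of vertex-disjoint switchers of order at most $K$. It has fewer than $\mu n$ members. Indeed, the union of $\lceil\mu n\rceil$ of them would be a switcher $(F,F')$ of order at most $K\lceil\mu n\rceil\le\gamma n$ with $\red(F)-\red(F')\ge\mu n$, and Lemma~\ref{lem:complete} would contradict~\eqref{eq:window}.

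So the collection covers a set $X$ of at most $K\mu n\le\eps n/2$ vertices. The $k$-graph $G-X$ is $(\eps/2)$-Dirac and, by maximality, has no switcher of order at most $K$. By Lemma~\ref{lem:key}, there is a vertex $z$ such that the edges avoiding $X\cup\{z\}$ are all red or all blue.

Let $C$ be any tight Hamilton cycle of $G$; one exists by~\cite{RRS}. Each vertex lies in $k$ edges of $C$, so at most $k(K\mu n+1)\le\frac n{2r}$ edges of $C$ meet $X\cup\{z\}$. Hence $\red(C)\le\frac n{2r}$ or $\red(C)\ge n-\frac n{2r}\ge\frac{3n}{2r}$. Both possibilities contradict~\eqref{eq:window}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item
The proof determines, up to a constant factor, how much the colour count can vary. Let $G$ be a large red/blue coloured $\eps$-Dirac $k$-graph with $k\ge3$. Let $D$ be the maximum of $\red(C)-\red(C')$ over pairs of tight Hamilton cycles, and let $\tau$ be the least number of vertices whose deletion leaves $G$ monochromatic. Then
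\[
c(\tau-1)\le D\le k\tau
\]
for some $c=c(k,\eps)>0$. The upper bound holds because each vertex lies in $k$ edges of a cycle. For the lower bound, take $\gamma$ and $K$ as in Section~\ref{sec:main}. If $K(D+1)\le\gamma n$, then Lemma~\ref{lem:complete} rules out $D+1$ disjoint switchers of order at most $K$, so $\tau\le KD+1$ by Lemma~\ref{lem:key}. Otherwise $D\ge\gamma n/(2K)\ge\gamma\tau/(2K)$. The exceptional vertex is needed: if the red edges are those containing a fixed vertex, then $\tau=1$ and $D=0$.

\item
If $L$ is given by Lemma~\ref{lem:connect} for $\eps/4$, then we may take $K=4k(L+1)$, $\gamma=\eps/(2L+2)$ and $\mu=\gamma/(8rkK)$. The bound $L=O_k(\eps^{-2})$ of~\cite{RRS} gives $\mu=\Omega_{k,r}(\eps^5)$. Sun~\cite{Sun} obtains a surplus linear in $\eps$, using connections whose order depends only on $k$. With those connections in place of Lemma~\ref{lem:connect}, the same formula gives $\mu=\Omega_{k,r}(\eps)$.

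\item
Claims~\ref{cl:gain}--\ref{cl:edge} also hold for graphs, and only the last paragraph of Section~\ref{sec:key} needs $k\ge3$. For $k=2$, take $\phi=-1$ on an independent set of $n/4$ vertices and $\phi=1$ elsewhere, include all other pairs as edges, and colour by the rule $2\red(e)=\phi(e)$. This is the extremal example of~\cite{BCJP}, which has minimum degree $3n/4$ and only balanced Hamilton cycles.
\end{itemize}

\end{document}
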